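# A short proof of the privacy–accuracy trade-off in polymatrix games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Farina and Ozdaglar showed that noisy regularized gradient play in a large polymatrix game can have both vanishing regret and vanishing privacy loss. We give a short proof of their theorem, for the same algorithm and all parameter values. Their case analysis for privacy is replaced by one summation over the graph, in which every low-degree player cancels. The regret bound needs only the textbook gradient descent argument. The proof also gives stronger bounds: the dependence of the privacy loss on the harmonic mean degree $H$ improves from $H^{-4/9}$ to $H^{-1}$.

## 1. The setting and the known theorem

**Games.** There are $N\ge2$ players on an undirected graph without isolated vertices. Write $j\sim i$ for adjacency, $d_i$ for the degree of $i$, and $H=N/\sum_i d_i^{-1}\ge1$ for the harmonic mean degree.

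Each player has at most $A$ actions. We assume $A\ge2$, since otherwise all regrets and divergences below are zero. Let $\Delta_i$ be the simplex of mixed strategies of player $i$, and let $\Pi_i$ be the Euclidean projection onto it. Unmarked norms are Euclidean and logarithms are natural.

For each $j\sim i$, player $i$ has a payoff matrix $U_{ij}$ with entries in $[-1,1]$. Her loss gradient at a strategy profile $x$ is
$$g_i(x)=-\frac1{d_i}\sum_{j\sim i}U_{ij}x_j .$$
Thus $\|g_i(x)\|_\infty\le1$ and $\|g_i(x)\|\le\sqrt A$.

**The algorithm of [1].** Fix $\eta,\sigma,c>0$ and put $\tau_i=c/d_i$. Start from uniform strategies $x_i^0$. With independent noises $n_i^t\sim\mathcal N(0,\sigma^2I)$, define for all $t\ge0$
$$y_i^t=x_i^t+n_i^t,\qquad z_i^t=\Pi_i(y_i^t),\qquad x_i^{t+1}=\Pi_i\!\left(\frac{z_i^t-\eta g_i(z^t)}{1+\eta\tau_i}\right).\tag{1}$$
Player $i$ broadcasts $y_i^t$. For an integer $T\ge1$, her regret is
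$$R_i=\max_{q\in\Delta_i}\frac1T\sum_{t=2}^{T+1}\mathbb E\langle g_i(x^t),x_i^t-q\rangle .$$
It measures how far the time-averaged play is from satisfying her coarse correlated equilibrium constraints.

**Privacy.** Fix two games that differ only in the matrices $U_{uv},U_{vu}$ of one edge $uv$. Primes refer to the second game. Let $r_i$ be the graph distance from $i$ to $\{u,v\}$.

Fix $\alpha\in[1,\infty)$. The Rényi divergence is $D_\alpha(f\|f')=\frac1{\alpha-1}\log\int f^\alpha (f')^{1-\alpha}$, and $D_1$ is the Kullback–Leibler divergence. For a set $S$ of players, let $\varepsilon(S)$ be the divergence $D_\alpha$ between the laws of $(y_i^t)_{i\in S,\,0\le t\le T}$ in the two games.

The two quantities to be bounded are
$$\bar R=\frac1N\sum_i\max\{R_i,0\},\qquad \bar\varepsilon=\frac1N\sum_i\varepsilon(\{i\}).$$

**Theorem 1** (Liu, Farina and Ozdaglar [1, §§6–8]). *Let $c=H^{5/9}/\log N$. Then*
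$$\bar R\le\frac1{\eta T}+\frac{A\sigma^2}{2\eta}+\Big(\frac{2\eta^2}\sigma+\frac{7\sigma}2\Big)A^{3/2}+\frac1{2H^{4/9}\log N}+\frac{2\eta\sqrt A}{\sigma H^{4/9}\log N},\tag{2}$$
$$\bar\varepsilon\le\frac{\alpha\eta^2T}{\sigma^2}\min\{\clubsuit,\spadesuit\},\tag{3}$$
*where*
$$\clubsuit=\frac{16A^3\log^2N}{H^{4/9}}+\frac{4A}N,\qquad \spadesuit=\frac{2A}N\,\big|\{i:r_i<T\}\big|.$$

The main theorem of [1], the trade-off theorem of its §8, is the case $\sigma=T^{-1/2}$. For fixed $A$ and $\alpha$, the authors deduce that $\bar R$ and $\bar\varepsilon$ can both be made

- $O(N^{-4p/27}\log^{2/3}N)$ when $H\ge N^p$;
- $O(\log^{-1/3}N)$ when the degrees are bounded.

I know of no other proof of this theorem and no later improvement. The impossibility lemmas of [1] are separate results and are not treated here.

**Two misprints in [1].** At $\sigma=T^{-1/2}$, the prefactor in (3) is $\alpha\eta^2T^2$. The display in §8 of [1] omits $T^2$, although its proof by substitution and the rates derived from it both include this factor. Section 5.1 shows that the statement is false without it.

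Also, the argmin displayed in Algorithm 1 of [1] lacks two factors $\frac12$. Our (1) is the closed form stated in that algorithm and used in its proofs. The literal argmin is (1) with parameters $\eta/2$ and $2c$, which Theorem 2 also covers.

## 2. What is new

We prove the following stronger statement.

**Theorem 2.** *Let $\eta,\sigma,c>0$ be arbitrary. Every player $i$ satisfies*
$$R_i\le\frac1{\eta T}+\frac{A\sigma^2}{2\eta}+\frac{A\eta}2+3A\sigma+\frac{\tau_i}2.\tag{a}$$
*Every nonempty set $S$ of players satisfies, with $d_*=\min\{c/A,\ \min_{i\in S}d_i\}$,*
$$\varepsilon(S)\le\frac{\alpha\eta^2T}{\sigma^2}\cdot\frac{8A}{d_*^2},\tag{b}$$
$$\varepsilon(S)\le\frac{\alpha\eta^2T}{\sigma^2}\cdot2A\,\big|\{i\in S:r_i<T\}\big|.\tag{c}$$

Bound (b) does not grow with the number of players observed, whereas the budget in [1] grows linearly in that number.

**Theorem 2 implies Theorem 1.** The right side of (a) is positive, and the average of the $\tau_i$ is $c/H=1/(H^{4/9}\log N)$. Since $2\eta^2/\sigma+\sigma/2\ge2\eta$, we have $\eta/2+3\sigma\le2\eta^2/\sigma+7\sigma/2$. So averaging (a) gives (2), even without its last term.

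Averaging (c) over singletons gives the $\spadesuit$ bound. For $S=\{i\}$ we have $d_*^{-2}\le d_i^{-1}+A^2/c^2$, so averaging (b) gives
$$\frac{\sigma^2}{\alpha\eta^2T}\,\bar\varepsilon\ \le\ \frac{8A}H+\frac{8A^3\log^2N}{H^{10/9}}\ \le\ \frac{16A^3\log^2N}{H}\ \le\ \clubsuit.\tag{4}$$
Here we used $H\ge1$ and $A\log N\ge2\log2>1$. ∎

**What is simpler.** The proof of the $\clubsuit$ bound in [1, Appendix C] splits into four cases, according to how $d_u$ and $d_v$ compare with $H^{2/9}$. Two cases are written out and two are left as similar. Low-degree endpoints need their own estimate, and the $\spadesuit$ bound uses a further, time-dependent enlargement of the adversary's view.

Our proof has no such cases, and one construction serves both bounds. The new observation is that a player with $\tau_j\ge A$ passes on no more discrepancy between the two games than she receives. All such players therefore cancel when we sum over the graph.

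The regret proof in [1, Appendix B] imports a proximal inequality. It then needs one lemma on the drift between consecutive gradients and another to average the neighbors' regularizers. We measure regret at $z^t$, where the gradient is evaluated, and need none of the three.

**Credit.** Three ideas come from [1]: revealing a player's noise in place of her broadcast (done there for $u$ and $v$), the contraction caused by $\tau_i$, and the finite speed at which a change spreads. All are proved here. Contraction was used earlier in privacy analyses, for example in [2, 3]. Section 3 follows Zinkevich's argument [4], and Lemma 3 is the usual composition of Gaussian mechanisms [5], with its proof included.

We use two standard facts without proof. Projection onto a closed convex set is nonexpansive. The divergence $D_\alpha$ is nondecreasing in $\alpha$ and cannot increase when the same map is applied to both random variables [6].

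## 3. Regret: proof of (a)

Fix $q\in\Delta_i$ and put $\Phi_t=\mathbb E\|z_i^t-q\|^2\in[0,2]$. The point projected in the update (1) is a convex combination of $z_i^t-\eta g_i(z^t)$ and $0$, with weight at most $\eta\tau_i$ on $0$. Nonexpansiveness, convexity of $\|\cdot-q\|^2$ and $\|q\|\le1$ give
$$\|x_i^{t+1}-q\|^2\le\|z_i^t-\eta g_i(z^t)-q\|^2+\eta\tau_i .$$
Adding the independent centered noise $n_i^{t+1}$ and projecting raises the expected squared distance to $q$ by at most $A\sigma^2$. Hence
$$\Phi_{t+1}\le\Phi_t-2\eta\,\mathbb E\langle g_i(z^t),z_i^t-q\rangle+A\eta^2+\eta\tau_i+A\sigma^2 .$$
Summing over any $T$ consecutive rounds gives
$$\frac1T\sum_t\mathbb E\langle g_i(z^t),z_i^t-q\rangle\le\frac1{\eta T}+\frac{A\sigma^2}{2\eta}+\frac{A\eta}2+\frac{\tau_i}2.\tag{5}$$

It remains to replace $z^t$ by $x^t$. This increases the inner product by
$$\langle g_i(x^t),x_i^t-z_i^t\rangle+\langle g_i(x^t)-g_i(z^t),z_i^t-q\rangle\le\|x_i^t-z_i^t\|_1+\frac2{d_i}\sum_{j\sim i}\|x_j^t-z_j^t\|_1 .$$
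For every $j$ we have $\mathbb E\|x_j^t-z_j^t\|_1\le\sqrt A\,\mathbb E\|n_j^t\|\le A\sigma$. The expected increase is therefore at most $3A\sigma$, which proves (a). ∎

## 4. Privacy: proof of (b) and (c)

Choose a set of players $V\supseteq S$. Give the adversary the *record* $w=(w^0,\dots,w^T)$, where
$$w_i^t=y_i^t\quad(i\in V),\qquad w_i^t=n_i^t\quad(i\notin V).$$
The record contains the broadcasts of $S$.

Any value of $w$ can be replayed deterministically in either game. Set $z_i^t=\Pi_i(w_i^t)$ for $i\in V$ and $z_i^t=\Pi_i(x_i^t+w_i^t)$ for $i\notin V$, and update $x$ by (1). Then $x^t$ is a function of $w^0,\dots,w^{t-1}$.

Replay the same $w$ in both games, and put
$$\delta_i^t=\|z_i^t-z_i'^{\,t}\|,\qquad\gamma_i^t=\|g_i(z^t)-g_i'(z'^{\,t})\|,\qquad\gamma_i=\max_{0\le t<T}\gamma_i^t\le2\sqrt A .$$
By construction, $\delta_i^t=0$ if $t=0$ or $i\in V$. Let $b_u=b_v=2\sqrt A$, and let $b_i=0$ for all other $i$. For all $i$ and $0\le t<T$,
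$$\delta_i^{t+1}\le\|x_i^{t+1}-x_i'^{\,t+1}\|\le\frac{\delta_i^t+\eta\gamma_i^t}{1+\eta\tau_i},\tag{6}$$
$$d_i\gamma_i^t\le b_i+A\sum_{j\sim i}\delta_j^t.\tag{7}$$
Inequality (6) is nonexpansiveness. For (7), write
$$U_{ij}z_j-U'_{ij}z'_j=U_{ij}(z_j-z'_j)+(U_{ij}-U'_{ij})z'_j .$$
The operator norm of $U_{ij}$ is at most $A$. The last term has entries in $[-2,2]$ and vanishes unless $\{i,j\}=\{u,v\}$.

**Lemma 3.** *If $\sum_{i\in V}\gamma_i^2\le K$ for every $w$, then $\varepsilon(S)\le\alpha\eta^2TK/(2\sigma^2)$.*

*Proof.* Given the earlier part of the record, $w^t$ is Gaussian with covariance $\sigma^2I$. Its mean $m^t$ has $m_i^t=x_i^t$ for $i\in V$ and $m_i^t=0$ otherwise. So the record has density $f(w)=\prod_{t=0}^T\varphi(w^t-m^t)$, where $\varphi$ is the density of $\mathcal N(0,\sigma^2I)$.

We have $m^0=m'^{\,0}$, and (6) gives $\|m^t-m'^{\,t}\|^2\le\eta^2K$ for $1\le t\le T$. For $\alpha>1$, completing the square gives
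$$f^\alpha(f')^{1-\alpha}=\exp\Big(\frac{\alpha(\alpha-1)}{2\sigma^2}\sum_{t=0}^T\|m^t-m'^{\,t}\|^2\Big)\prod_{t=0}^T\varphi\big(w^t-\alpha m^t-(1-\alpha)m'^{\,t}\big).$$
The product integrates to $1$, as one sees by integrating out $w^T$, then $w^{T-1}$, and so on. Hence $\varepsilon(S)\le D_\alpha(f\|f')\le\alpha\eta^2TK/(2\sigma^2)$. Letting $\alpha\downarrow1$ covers $\alpha=1$. ∎

**Proof of (b).** Take $V=S\cup\{j:d_j>c/A\}$, so that every $j\notin V$ has $\tau_j\ge A$.

The increasing map $\delta\mapsto(\delta+\eta\gamma_j)/(1+\eta\tau_j)$ fixes $\gamma_j/\tau_j$. So (6) gives $\delta_j^t\le\gamma_j/\tau_j$ by induction on $t$. Thus $A\delta_j^t\le\gamma_j$ for $j\notin V$, while $\delta_j^t=0$ for $j\in V$. Inequality (7) now yields
$$d_i\gamma_i\le b_i+\sum_{j\sim i,\ j\notin V}\gamma_j .$$
Sum this over all players $i$. For each $j\notin V$, the term $\gamma_j$ occurs exactly $d_j$ times on the right, and so cancels $d_j\gamma_j$ on the left. What remains is
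$$\boxed{\ \sum_{i\in V}d_i\gamma_i\le4\sqrt A\ }$$
Every $i\in V$ has $d_i\ge d_*$. Hence $\sum_{i\in V}\gamma_i^2\le\big(\sum_{i\in V}\gamma_i\big)^2\le16A/d_*^2$, and Lemma 3 gives (b). ∎

**Proof of (c).** Take $V=S$. We show by induction on $t$ that $\delta_j^t=0$ whenever $r_j\ge t$. This is clear for $t=0$. Suppose it holds for some $t<T$, and let $r_i\ge t+1$. Then $b_i=0$ and every neighbor $j$ of $i$ has $r_j\ge t$. So (7) gives $\gamma_i^t=0$, and (6) gives $\delta_i^{t+1}=0$.

In particular, $\gamma_i=0$ whenever $r_i\ge T$. Every other player has $\gamma_i^2\le4A$, so Lemma 3 gives (c). ∎

This completes the proofs of Theorems 1 and 2.

## 5. Complements

Nothing in this section is needed for the proofs above. We take $c=H^{5/9}/\log N$ and $\eta=\sigma=T^{-1/2}$, and treat $A$ and $\alpha$ as constants. The privacy prefactor $\alpha\eta^2T/\sigma^2$ is then $\alpha T$, and (a) gives
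$$\bar R\le\frac{1+4A}{\sqrt T}+\frac1{2H^{4/9}\log N}.\tag{8}$$

### 5.1 The omitted factor $T^2$ cannot be dropped

Take $N=A=2$ and
$$U_{12}=-U'_{12}=\begin{pmatrix}1&1\\-1&-1\end{pmatrix},\qquad U_{21}=U'_{21}=0 .$$
The statistic $F=\frac1T\sum_{t=1}^T\big(z_1^t(1)-z_1^t(2)\big)\in[-1,1]$ is a function of player 1's broadcasts in rounds $1,\dots,T$.

Apply (5) in each game, with $q$ her dominant action. Both $1-\mathbb EF$ and $1+\mathbb E'F$ are at most $1/(2\log2)+O(T^{-1/2})$, which is below $3/4$ for large $T$. So $\mathbb EF-\mathbb E'F\ge1/2$, and the two laws are at total variation distance at least $1/4$.

Pinsker's inequality $D_1\ge2\,\mathrm{TV}^2$ now gives $\bar\varepsilon\ge1/16$. The misprinted bound $\alpha\eta^2\min\{\clubsuit,\spadesuit\}$ is at most $4\alpha/T$, which tends to $0$.

### 5.2 Rates

**Dense graphs.** Suppose $H\ge N^p$ for a fixed $p>0$, and take $T=\lceil N^{2p/3}\rceil$. Then (8) and the first inequality of (4) give
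$$\bar R=O(N^{-p/3}),\qquad\bar\varepsilon=O(N^{-p/3}).$$
This improves the exponent $4p/27$ of [1] to $p/3$.

**Bounded degree.** Suppose all degrees are at most a constant $D\ge2$, and take $T=\lceil\frac12\log_DN\rceil$. At most $2D^T=O(\sqrt N)$ players have $r_i<T$. So (8) and (c) give
$$\bar R=O(\log^{-1/2}N),\qquad\bar\varepsilon=O(N^{-1/2}\log N).$$
Here the gain over [1] comes only from the choice of parameters.

### 5.3 Arbitrary graphs

The same summation shows that both quantities can be made to vanish with no density or sparsity assumption.

**Proposition 4.** *Take $T=\lceil(\log N)/(2A)\rceil^2$. On every graph without isolated vertices, $\bar R=O(1/\log N)$ and $\bar\varepsilon=O(N^{-1/2}\log^2N)$.*

*Proof.* The regret bound is (8). For privacy, define
$$\hat\delta_i^0=0,\qquad d_i\hat\gamma_i^t=b_i+A\sum_{j\sim i}\hat\delta_j^t,\qquad\hat\delta_i^{t+1}=\hat\delta_i^t+\eta\hat\gamma_i^t .$$
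These numbers are nondecreasing in $t$ and do not depend on $V$ or $w$. By (6), (7) and induction, they dominate $\delta_i^t$ and $\gamma_i^t$.

Summing over the graph shows that $M_t=\sum_id_i\hat\gamma_i^t$ satisfies $M_0=4\sqrt A$ and $M_{t+1}=(1+\eta A)M_t$. Apply Lemma 3 with $V=S=\{i\}$ and $K=2\sqrt A\,\hat\gamma_i^{T-1}$, and average over $i$:
$$\bar\varepsilon\le\frac{\alpha T\sqrt A\,M_{T-1}}N\le\frac{4A\alpha T\,e^{\eta AT}}N .$$
Finally, $\eta AT=A\sqrt T\le\frac12\log N+A$. ∎
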